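\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\1{{\mathbf 1}}
\def\Ok{{\mathcal O}}
\def\a{{\mathfrak a}}
\def\dbar{\bar\partial}
\def\lex{{\mathrm{lex}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Wulcan's formula]
{A short proof of Wulcan's formula for the differential form of a Scarf resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lejeune-Jalabert's residue formula for the fundamental class of a Cohen-Macaulay ideal involves a differential form built from a free resolution. For the Scarf resolution of a generic Artinian monomial ideal, Wulcan expressed the coefficients of this form as volumes of pieces of the staircase. We give a short, self-contained proof of her theorem. The inductive decomposition of the staircase in the original proof is replaced by a direct test at a single outer corner.
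\end{abstract}

\maketitle

\section{Introduction}

A theorem of Lejeune-Jalabert, \cite{LJ}, recovers the fundamental class of a Cohen-Macaulay ideal $\a$ from a free resolution. Here $\a$ is an ideal in the ring $\Ok_0$ of holomorphic germs at $0\in\C^n$. Suppose that $\a$ is Artinian and that
\begin{equation}\label{res}
0\to E_n\stackrel{\varphi_n}{\longrightarrow}\cdots
\stackrel{\varphi_2}{\longrightarrow}E_1
\stackrel{\varphi_1}{\longrightarrow}E_0
\end{equation}
resolves $\Ok_0/\a$, with $E_0=\Ok_0$. Choose bases, so that the $\varphi_k$ become matrices, and put $d\varphi=d\varphi_1\wedge\cdots\wedge d\varphi_n$. In the version due to L\"ark\"ang and Wulcan, \cite{LW2}, and with the sign conventions of \cite{W}, the theorem reads
\begin{equation}\label{LJ}
\frac{1}{n!(-2\pi i)^n}\,d\varphi\wedge R=\dim_\C(\Ok_0/\a)\,[0],
\end{equation}
where $R$ is the residue current that Andersson and Wulcan, \cite{AW}, attach to \eqref{res}. The form $d\varphi$ is the sum, over the permutations $\sigma$ of $\{1,\ldots,n\}$, of the forms
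\[
d_\sigma\varphi=
\frac{\partial\varphi_1}{\partial z_{\sigma(1)}}\cdots
\frac{\partial\varphi_n}{\partial z_{\sigma(n)}}\,
dz_{\sigma(1)}\wedge\cdots\wedge dz_{\sigma(n)}.
\]
In \cite{W} Wulcan determined each $d_\sigma\varphi$ for the Scarf resolution of a generic monomial ideal. The purpose of this note is to give a simpler proof of her result.

To state it, let $A$ be either $\Ok_0$ or $\C[z_1,\ldots,z_n]$, and let $M\subsetneq A$ be an Artinian monomial ideal. Its \emph{staircase} $S$ is the closure in $\R^n_{>0}$ of
\begin{equation}\label{stair}
\{x\in\R^n_{>0}\mid z_1^{\lfloor x_1\rfloor}\cdots z_n^{\lfloor x_n\rfloor}\notin M\}.
\end{equation}
The \emph{outer corners} are the points of $S$ that are maximal for the coordinatewise order~$\leq$. Order them lexicographically, comparing first the coordinate $\sigma(1)$, then $\sigma(2)$, and so on. Let $S_{\sigma,\alpha}$ be the set of those $x\in S$ for which $\alpha$ is the lexicographically largest outer corner with $x\leq\alpha$. Equivalently, as in \cite{W}, one runs through the outer corners in decreasing order and assigns to each all points of $S$ below it that have not yet been assigned. For each $\sigma$ these sets partition $S$.

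\begin{thm}[Wulcan, {\cite[Theorem~1.1]{W}}]\label{main}
Suppose that $M$ is a generic Artinian monomial ideal and that \eqref{res} is the Scarf resolution of $A/M$. For every permutation $\sigma$, the entries of $d_\sigma\varphi$ are indexed by the outer corners $\alpha$ of $S$, and they are given by
\begin{equation}\label{formula}
(d_\sigma\varphi)_\alpha=\sgn(\alpha)\Vol(S_{\sigma,\alpha})\,z^{\alpha-\1}\,dz,
\end{equation}
where $\1=(1,\ldots,1)$ and $dz=dz_n\wedge\cdots\wedge dz_1$.
\end{thm}

Genericity, the Scarf resolution, and the sign $\sgn(\alpha)$ are defined in Section~\ref{scarf}. As in \cite{W}, the word generic has the wide meaning of \cite{MSY}.

For the Scarf resolution, \cite[Theorem~5.1]{LW} says that $R$ has the entries
\[
R_\alpha=\sgn(\alpha)\,\dbar\frac1{z_1^{\alpha_1}}\wedge\cdots\wedge\dbar\frac1{z_n^{\alpha_n}},
\]
again with the conventions of \cite{W}. In one variable $t^{a-1}dt\wedge\dbar(1/t^a)=-2\pi i[0]$, so \eqref{formula} gives $(d_\sigma\varphi)_\alpha\wedge R_\alpha=(-2\pi i)^n\Vol(S_{\sigma,\alpha})[0]$. The volumes add up to $\Vol(S)=\dim_\C(A/M)$, and one obtains Wulcan's refinement of \eqref{LJ}.

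\begin{cor}[{\cite[Corollary~1.2]{W}}]
Under the hypotheses of Theorem~\ref{main}, for every $\sigma$,
\[
\frac1{(-2\pi i)^n}\,d_\sigma\varphi\wedge R=\dim_\C(A/M)\,[0].
\]
\end{cor}

The main point in Theorem~\ref{main} is that $S_{\sigma,\alpha}$ is a cuboid with explicit sides, \cite[Lemma~4.1]{W}. The proof in \cite{W} passes through eight claims. It constructs staircases of decreasing dimension, shows that they come from generic ideals, identifies their Scarf complexes, builds a sequence of partitions of $S$ from them, and compares these with the lexicographic partition.

We work instead at one outer corner $\alpha$. A point $x\leq\alpha$ belongs to $S_{\sigma,\alpha}$ exactly when $n$ explicit test points lie outside $S$, and each test point can be cut off from $S$ by only one generator of $M$. Comparing the test points with these generators gives the inequalities of the cuboid. No auxiliary ideal or partition is needed, and there is no induction on the dimension. The differentiation that completes the proof is that of \cite[Section~4.2]{W}, arranged so that the sum over permutations does not arise.

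Closely related cuboids appeared earlier in computational geometry. For points in general position, Kaplan, Rubin, Sharir, and Verbin, \cite[Section~3]{KRSV}, partition the \emph{complement} of a staircase into boxes indexed by the outer corners; we rely here on the account in \cite[Section~2.1]{LKF}. Apart from the first factor and the endpoints, their boxes are given by the same formula as those in Lemma~\ref{box}. Thus the cuboids are not new, and our contribution is the argument in Section~\ref{boxproof}. We use no result from \cite{KRSV} or \cite{W} in the proof.

Sections~\ref{staircases} and~\ref{scarf} set up notation and prove the standard facts that we need about staircases and the Scarf complex. Theorem~\ref{main} is proved in Section~\ref{proof} and illustrated in Section~\ref{examples}. In Section~\ref{general} we note that the same proof applies to certain corners of non-generic ideals.

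\section{Staircases}\label{staircases}

For $x,y\in\R^n$ we write $x\prec y$ if $x_j<y_j$ for every $j$. Let $B\subset\N^n$ be the set of exponents of the minimal monomial generators of $M$. Its elements are called \emph{inner corners}. Then
\begin{equation}\label{inner}
S=\{x\succ0\mid \text{there is no } b\in B \text{ with } b\prec x\}.
\end{equation}
Indeed, \eqref{stair} consists of the $x\succ0$ for which no $b\in B$ satisfies $b\leq x$. If some $b\prec x$, a neighborhood of $x$ misses this set. If not, the set contains $x-\epsilon\1$ for all small $\epsilon>0$.

Since $M$ contains a power of each variable, $S$ is bounded. By \eqref{inner}, we stay in $S$ if we round the coordinates of a point up to integers, or decrease them while keeping them positive. Hence the outer corners are lattice points, there are finitely many of them, and
\begin{equation}\label{outer}
S=\{x\succ0\mid x\leq\beta\text{ for some outer corner }\beta\}.
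\end{equation}

\section{The Scarf complex}\label{scarf}

The \emph{label} $\mu(I)$ of a subset $I\subset B$ is the coordinatewise maximum of its elements, with $\mu(\emptyset)=0$. The subsets whose label is shared by no other subset form a simplicial complex $\Delta$, the \emph{Scarf complex} of \cite{BPS}. We write $\Delta(k)$ for the set of faces with $k$ vertices.

Let $E_k$ be the free $A$-module with basis $e_I$, $I\in\Delta(k)$, and identify $e_\emptyset$ with $1\in A$. Fix a numbering of $B$. If $v^1,\ldots,v^k$ are the vertices of $I$ in any order, let $[v^1,\ldots,v^k]$ be $e_I$ times the sign of the permutation that sorts them. The differential is
\begin{equation}\label{diff}
\varphi_k[v^1,\ldots,v^k]=\sum_{j=1}^k(-1)^{j-1}
z^{\mu(I)-\mu(I\setminus\{v^j\})}\,[v^1,\ldots,\widehat{v^j},\ldots,v^k].
\end{equation}
Like the simplicial boundary formula, this is valid for every order of the vertices.

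The ideal $M$ is \emph{generic} if, for any two distinct $b,b'\in B$ with $b_k=b'_k>0$ for some $k$, there is a $c\in B$ such that $c\leq\mu(\{b,b'\})$, with strict inequality in every coordinate where $\mu(\{b,b'\})$ is positive. In that case $E_\bullet,\varphi_\bullet$ is the minimal free resolution of $A/M$, called the \emph{Scarf resolution}, see \cite[Theorem~3.2]{BPS} and \cite[Theorem~1.5]{MSY}. We will not need its exactness.

The next lemma is well known, cf.\ \cite[Theorem~3.7]{BPS} and \cite[Section~3.1]{W}. It is the only place where genericity is used.

\begin{lma}\label{corner}
Let $M$ be generic and let $\alpha$ be an outer corner. Then $I_\alpha=\{b\in B\mid b\leq\alpha\}$ consists of $n$ elements $b^1,\ldots,b^n$, which can be numbered so that
\begin{equation}\label{vertices}
b^k_k=\alpha_k\qquad\text{and}\qquad b^k_j<\alpha_j\ \text{ for } j\neq k.
\end{equation}
Moreover, $\alpha\mapsto I_\alpha$ is a bijection from the set of outer corners onto $\Delta(n)$.
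\end{lma}

\begin{proof}
Adding $1$ to the $k$th coordinate of $\alpha$ gives a point outside $S$. By \eqref{inner}, some $b^k\in B$ is $\prec$ this point, but not $\prec\alpha$. This is \eqref{vertices}. Any $b\in I_\alpha$ has $b_k=\alpha_k>0$ for some $k$, because $b\not\prec\alpha$. If $b\neq b^k$, genericity yields a $c\in B$ with $c\prec\alpha$, contradicting $\alpha\in S$. So $I_\alpha=\{b^1,\ldots,b^n\}$. By \eqref{vertices} it is the only subset of $B$ with label $\alpha$, and thus $I_\alpha\in\Delta(n)$.

Conversely, let $I\in\Delta(n)$ and put $\alpha=\mu(I)$. Deleting a vertex lowers some coordinate of the label, and different vertices lower different coordinates. So $\alpha\succ0$, and the $n$ vertices can be numbered to satisfy \eqref{vertices}. Every $b\in B$ with $b\leq\alpha$ is one of them, since adjoining $b$ to $I$ does not change the label. Hence $\alpha\in S$ by \eqref{inner}. If $x\geq\alpha$ and $x_k>\alpha_k$, then $b^k\prec x$. Thus $\alpha$ is an outer corner and $I=I_\alpha$.
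\end{proof}

\subsection{The sign $\sgn(\alpha)$}
By Lemma~\ref{corner}, the entries of $d_\sigma\varphi$ are its values $(d_\sigma\varphi)_\alpha$ on the basis elements $e_{I_\alpha}$, one for each outer corner. The sign in Theorem~\ref{main} is defined by
\[
e_{I_\alpha}=\sgn(\alpha)\,[b^1,\ldots,b^n].
\]
This agrees with \cite[Section~3.1]{W}.

\section{Proof of Theorem~\ref{main}}\label{proof}

Fix an outer corner $\alpha$, and let $b^1,\ldots,b^n$ be as in Lemma~\ref{corner}. We have to show that
\begin{equation}\label{goal}
d_\sigma\varphi\,[b^1,\ldots,b^n]=\Vol(S_{\sigma,\alpha})\,z^{\alpha-\1}\,dz.
\end{equation}
Renaming the variables $z_{\sigma(1)},\ldots,z_{\sigma(n)}$ as $z_1,\ldots,z_n$ multiplies both $[b^1,\ldots,b^n]$ and $dz$ by the sign of $\sigma$. We may therefore assume that $\sigma$ is the identity. Write $S_\alpha$ for $S_{\sigma,\alpha}$ and $>_\lex$ for the lexicographic order, and set
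\[
\lambda_1=0,\qquad \lambda_j=\max_{k<j}b^k_j\quad\text{for } j=2,\ldots,n.
\]
Note that $\lambda\prec\alpha$ by \eqref{vertices}.

\begin{lma}\label{box}
The set $S_\alpha$ is the cuboid $\{x\mid\lambda\prec x\leq\alpha\}$.
\end{lma}

\subsection{Proof of Lemma~\ref{box}}\label{boxproof}
It is enough to consider points $x$ with $0\prec x\leq\alpha$. Given such an $x$, define the test points
\[
y^k=(\alpha_1,\ldots,\alpha_{k-1},\ \alpha_k+1,\ x_{k+1},\ldots,x_n),\qquad k=1,\ldots,n.
\]
An outer corner $\beta$ satisfies $\beta\geq x$ and $\beta>_\lex\alpha$ if and only if $\beta\geq y^k$ for some $k$. For ``only if'', let $k$ be the first index where the lattice points $\beta$ and $\alpha$ differ. For ``if'', note that $y^k\geq x$ and $y^k>_\lex\alpha$. Hence, by \eqref{outer},
\[
x\in S_\alpha\iff y^k\notin S\ \text{ for all } k.
\]
By \eqref{inner}, $y^k\notin S$ means that $b\prec y^k$ for some $b\in B$. Such a $b$ satisfies $b\leq\alpha$ and $b_j<\alpha_j$ for $j\neq k$, so by Lemma~\ref{corner} it can only be $b^k$. In the first $k$ coordinates, $b^k$ is strictly smaller than $y^k$ by \eqref{vertices}. Hence
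\[
y^k\notin S\iff b^k_j<x_j\ \text{ for all } j>k.
\]
Together, the two equivalences say that $x\in S_\alpha$ if and only if $\lambda\prec x$.
\qed

\subsection{Computing $d\varphi$}
Let $\mu^k$ be the label of $\{b^1,\ldots,b^k\}$, so that $\mu^0=0$ and $\mu^n=\alpha$. Apply \eqref{diff} to $[b^1,\ldots,b^k]$. As long as $b^k$ is kept, the $k$th coordinate of the label remains $\alpha_k$. When $b^k$ is deleted, it drops to $\lambda_k$. So only the last term of \eqref{diff} involves $z_k$, and
\[
\frac{\partial\varphi_k}{\partial z_k}[b^1,\ldots,b^k]
=(-1)^{k-1}(\alpha_k-\lambda_k)\,\frac{z^{\mu^k-\mu^{k-1}}}{z_k}\,[b^1,\ldots,b^{k-1}].
\]
We use this for $k=n,n-1,\ldots,1$. The monomials telescope, and we get
\[
\frac{\partial\varphi_1}{\partial z_1}\cdots\frac{\partial\varphi_n}{\partial z_n}[b^1,\ldots,b^n]
=(-1)^{n(n-1)/2}\,z^{\alpha-\1}\prod_{k=1}^n(\alpha_k-\lambda_k).
\]
The product on the right is $\Vol(S_\alpha)$ by Lemma~\ref{box}, and $(-1)^{n(n-1)/2}dz_1\wedge\cdots\wedge dz_n=dz$. This proves \eqref{goal}, and with it Theorem~\ref{main}.
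\qed

\section{Examples}\label{examples}

In both examples $\sigma$ is the identity.

\begin{ex}
For the ideal $M=(z_1^3,\,z_1^2z_2,\,z_1z_2^2z_3^2,\,z_2^4,\,z_2^3z_3,\,z_3^3)$ of \cite[Example~5.3]{W}, the data of Section~\ref{proof} are as follows.
\[
\begin{array}{c|ccc|c|c}
\alpha&b^1&b^2&b^3&\lambda&\Vol(S_\alpha)\\ \hline
(3,1,3)&(3,0,0)&(2,1,0)&(0,0,3)&(0,0,0)&9\\
(2,4,1)&(2,1,0)&(0,4,0)&(0,3,1)&(0,1,0)&6\\
(2,3,2)&(2,1,0)&(0,3,1)&(1,2,2)&(0,1,1)&4\\
(2,2,3)&(2,1,0)&(1,2,2)&(0,0,3)&(0,1,2)&2\\
(1,3,3)&(1,2,2)&(0,3,1)&(0,0,3)&(0,2,2)&1
\end{array}
\]
The volumes add up to $22=\dim_\C(A/M)$. Take $\alpha=(2,3,2)$. The point $x=(1,2,1)$ lies below $\alpha$, but it violates the inequality $b^2_3<x_3$. Accordingly, its test point $y^2=(2,4,1)$ belongs to $S$, and $x\notin S_\alpha$. The monomials $z^{\mu^k-\mu^{k-1}}$ at this corner are $z_1^2z_2$, $z_2^2z_3$, and $z_3$. Their derivatives with respect to $z_1$, $z_2$, and $z_3$, respectively, have product $4z_1z_2^2z_3$, as the theorem predicts.
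\end{ex}

\begin{ex}
The tree ideal is generated by the monomials $\prod_{j\in J}z_j^{\,n+1-|J|}$, where $\emptyset\neq J\subset\{1,\ldots,n\}$. It is generic although many generators share exponents, its colength is $(n+1)^{n-1}$, and its Scarf complex is the barycentric subdivision of a simplex, see \cite[Example~1.2]{MSY}. The outer corners $\alpha$ are the permutations of $(1,\ldots,n)$, and $b^k$ corresponds to $J=\{j\mid\alpha_j\geq\alpha_k\}$. Thus $\lambda_j$ is the largest of the numbers $0,\alpha_1,\ldots,\alpha_{j-1}$ that is smaller than $\alpha_j$. For $n=3$ the six volumes, in decreasing lexicographic order of the corners, are $6,3,2,2,2,1$, with sum $16$.
\end{ex}

\section{General monomial ideals}\label{general}

Let $M$ now be any Artinian monomial ideal. Consider a cellular resolution of $A/M$ of length $n$ in the sense of \cite{BS}, supported on a polyhedral cell complex $X$ with vertex set $B$; the hull resolution is an example. The cells of $X$ are labeled as in Section~\ref{scarf}, and the differential is \eqref{diff} with the simplicial boundary replaced by the cellular one. Formula \eqref{formula} can fail in this generality, see \cite[Example~6.2]{W}. Our proof, however, only needs a hypothesis at the corner under consideration.

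\begin{prop}\label{local}
Let $\alpha$ be an outer corner such that exactly $n$ minimal monomial generators of $M$ divide $z^\alpha$, and let $F$ be an $(n-1)$-dimensional cell of $X$ with label $\alpha$. Then $F$ is a simplex whose vertices $b^1,\ldots,b^n$ satisfy \eqref{vertices}, and \eqref{goal} holds for every $\sigma$.
\end{prop}

\begin{proof}
In the proof of Lemma~\ref{corner}, inner corners $b^1,\ldots,b^n$ satisfying \eqref{vertices} were found without using genericity. They are distinct, so by hypothesis they are all the inner corners $\leq\alpha$. The cell $F$ has at least $n$ vertices, all $\leq\alpha$, and hence it is the simplex on $b^1,\ldots,b^n$. On $F$ and its faces the differential is given by \eqref{diff}. Section~\ref{proof} now applies without change.
\end{proof}

The ideal in \cite[Example~6.2]{W} is $(z_1^3,\,z_1^2z_2^2,\,z_1z_3,\,z_2^3,\,z_2z_3,\,z_3^2)$. Three inner corners lie below the outer corner $(1,1,2)$, so Proposition~\ref{local} accounts for Wulcan's computation that the formula holds there for all $\sigma$. Four inner corners lie below $(3,2,1)$, where she found that it fails.

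\end{document}
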